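# Scattering fans, mutation fans, and the density of g-vector cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Reading's conjecture characterizing the exchange matrices whose cluster scattering fan equals their mutation fan. Along the way we determine the closure of the g-vector fan in every finite mutation type. This proves the conjecture of Plamondon and Yurikusa on the types $X_6$ and $X_7$.

## 1. Introduction

A skew-symmetrizable $n\times n$ integer matrix $B$ determines two complete fans in $\mathbb R^n$. The *scattering fan* $\operatorname{ScatFan}(B)$ is cut out by the cluster scattering diagram of [GHKK], which is built by an infinite order-by-order procedure. The *mutation fan* $\mathcal F_B$ of [R1] records only the signs of a coefficient row under matrix mutation.

Reading proved that $\operatorname{ScatFan}(B)$ refines $\mathcal F_B$. He conjectured that they coincide exactly when $n=2$ and $B$ has finite or affine type, or $n>2$ and $B$ has finite mutation type [R2, Conjecture 4.11].

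Call $B$ **tame** if $|b'_{ij}b'_{ji}|\le4$ for all $i,j$ and all $B'$ mutation equivalent to $B$. For $n=2$ this means finite or affine type. For connected $B$ with $n\ge3$ it means finite mutation type [FST2, Theorem 2.8].

**Theorem A.** *For every skew-symmetrizable $B$ the following are equivalent.*

1. *$B$ is tame.*
2. *$\operatorname{ScatFan}(B)=\mathcal F_B$.*
3. *The union of the walls of the cluster scattering diagram is nowhere dense.*

So Reading's conjecture holds for all connected $B$. For disconnected $B$ it must be read block by block, since the direct sum of a wild $2\times2$ matrix and $(0)$ is mutation-finite but not tame.

**Theorem B.** *Let $B$ be connected and tame. Its g-vector fan is dense in $\mathbb R^n$, unless $B$ has type $X_7$ or comes from a closed surface or orbifold with exactly one puncture. In those cases the closure of the g-vector fan is a half-space.*

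**Previous results.** Reading's conjecture was known in rank 2 and finite type [R2], and in affine type by Reading and Stella [RSt]. I know of no other published cases. Even for the torus with one boundary component and one marked point, the recent description of $\mathcal F_B$ in [U] is partly conjectural.

Theorem B was known in finite and affine type [RSp], for surfaces and orbifolds by Yurikusa [Y1, Y3], and for $E_6^{(1,1)},E_7^{(1,1)},E_8^{(1,1)}$ by Plamondon and Yurikusa [PY]. Density was known to force finite mutation type [Y2]. The new cases are all the remaining ones: $X_6$ and $X_7$, which form [PY, Conjecture 1.3], and $G_2^{(*,+)},G_2^{(*,*)},F_4^{(*,+)},F_4^{(*,*)}$.

Section 4 treats non-tame matrices. Section 5 deduces the rest of Theorem A from Theorem B by a uniform argument. Sections 6 and 7 prove Theorem B.

## 2. Conventions and quoted results

We follow [R2]. Let $I=\{1,\dots,n\}$, and choose positive integers $d_i$ with $d_ib_{ij}=-d_jb_{ji}$. Let $V=\mathbb R^I$ have basis $(f_i)$, coordinatewise order $\le$, positive orthant $C^+$ and $\ell^1$-norm $|\cdot|$. Let $N=\mathbb Z^I$ have basis $(e_i)$, and set $\langle v,e_i\rangle=v_i/d_i$. Write $N^+$ for the nonzero nonnegative vectors of $N$. The *degree* of $\nu\in N^+$ is the sum of its entries.

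The mutation map $\eta_k:V\to V$ is given by
$$\eta_k(v)_k=-v_k,\qquad \eta_k(v)_j=v_j+[b_{kj}]_+[v_k]_+-[-b_{kj}]_+[-v_k]_+\quad(j\ne k).$$
A finite sequence $t$ of indices gives a mutated matrix $B_t=(b^t_{ij})$ and a composite homeomorphism $\eta_t$.

The *chamber* $C_t=\eta_t^{-1}(C^+)$ is spanned by the $\mathbb Z$-basis $g_{i;t}=\eta_t^{-1}(f_i)$. Put $\Delta=\Delta(B)=\bigcup_tC_t$. The chambers are the g-vector cones of $B^T$ in the convention of [FZ]. The classes in Theorem B are closed under transposition, so we may work with $\Delta$. Each facet of a chamber is shared with another chamber. We call $B$ **dense** if $\overline\Delta=V$.

A set is *sign-coherent* if no coordinate takes both a positive and a negative value on it. We use the following facts.

**(F1)** A set $X$ lies in a cone of $\mathcal F_B$ if and only if every $\eta_t(X)$ is sign-coherent. Every $\eta_t$ is linear on every cone of $\mathcal F_B$. Chambers are such cones. See [R1] and [R2, §4].

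**(F2)** Take the cluster scattering diagram $\mathfrak D=\mathfrak D(B)$ with principal coefficients. By [GHKK, Theorem 1.13] we may assume that each wall lies in some $\nu^\perp$ and carries the function $(1+\zeta^\nu)^c$, with *exponent* $\nu\in N^+$ and *multiplicity* $c>0$. There are finitely many walls of each degree. Crossing the wall acts by
$$z^m\mapsto z^m(1+\zeta^\nu)^{\pm c\langle m,\nu'\rangle},$$
where $\nu'$ is a fixed positive multiple of $\nu$. The path-ordered product $\mathfrak p_\gamma$ along a generic path depends only on the endpoints. Interiors of chambers meet no wall, and their boundaries are covered by walls. The map $\eta_t$ carries the union of the walls, the scattering fan and the mutation fan of $B$ to those of $B_t$ [R2, §4].

**(F3)** A *rampart* is the union of the walls in one hyperplane. Two points are *$\mathfrak D$-equivalent* if they are joined by a path along which the set of ramparts containing the point is constant. The closures of the classes and their faces form $\operatorname{ScatFan}(B)$, which refines $\mathcal F_B$. An open segment in one of its cones lies in a single class [R2, 3.1, 3.12, 4.10].

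**(F4)** For $J\subseteq I$, let $B_J$ be the principal submatrix and $\pi:V\to\mathbb R^J$ the projection. Up to equivalence, the walls of $\mathfrak D(B)$ with exponent supported on $J$ are the preimages of the walls of $\mathfrak D(B_J)$; compare [M]. If $B$ is block diagonal, all walls come from the blocks. The walls of $\mathfrak D(-B)$ are the negatives of those of $\mathfrak D(B)$. These statements follow from the uniqueness of $\mathfrak D$. Also $\mathcal F_{-B}=-\mathcal F_B$.

**(F5)** The path-ordered product from $C_t$ to $C^+$ sends $z^{g_{i;t}}$ to $z^{g_{i;t}}F_{i;t}(\zeta)$. Here $F_{i;t}$ is the F-polynomial, which has nonnegative coefficients and constant term 1. See [GHKK] and [R2, §5].

Define the tropical F-polynomial
$$\varphi_{i;t}(v)=\max\{\langle v,\nu\rangle:\zeta^\nu\text{ occurs in }F_{i;t}\}.$$
It is continuous, nonnegative and nondecreasing in $v$. Let $c_{j;t}\in N$ be the c-vectors. Tropicalizing [FZ, Propositions 3.13 and 5.1] gives
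$$\eta_t(v)_j/d_j=\langle v,c_{j;t}\rangle+\sum_i b^t_{ji}\,\varphi_{i;t}(v),\tag{1}$$
$$\varphi_{k;tk}(v)+\varphi_{k;t}(v)=[\eta_t(v)_k]_+/d_k+\langle v,[-c_{k;t}]_+\rangle+\sum_i[-b^t_{ki}]_+\,\varphi_{i;t}(v).\tag{2}$$
For $i\neq k$ we have $\varphi_{i;tk}=\varphi_{i;t}$.

## 3. Three lemmas

For a submonoid $\Sigma\subseteq N^+\cup\{0\}$, let $G_\Sigma$ be the group of automorphisms that multiply each $z^m$ by a series in $\zeta$ with constant term 1 and exponents in $\Sigma$. Membership can be tested on a basis of $\mathbb Z^I$. The first lemma is a variant of [R2, Lemma 2.9].

**Lemma 3.1.** *Let $\gamma$ be a generic path.*

*(a) Let $\nu\in N^+\setminus\Sigma$, and suppose that every wall of smaller degree crossed by $\gamma$ has exponent in $\Sigma$. Then the coefficient of $\zeta^\nu$ in $z^{-m}\mathfrak p_\gamma(z^m)$ is $\langle m,\nu'\rangle$ times the signed sum of the multiplicities of the crossed walls with exponent $\nu$.*

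*(b) If $\gamma$ is a line segment, then $\mathfrak p_\gamma\in G_\Sigma$ if and only if all crossed walls have exponent in $\Sigma$.*

*Proof.* Every exponent arising when we expand $z^{-m}\mathfrak p_\gamma(z^m)$ is a sum of exponents of crossed walls. If the sum is $\nu$, some summand lies outside $\Sigma$. That summand has degree at least $\deg\nu$, so it is the only one. This proves (a).

For the nontrivial direction of (b), apply (a) to a crossed exponent $\nu\notin\Sigma$ of least degree. The segment crosses $\nu^\perp$ only once, so the signed sum is nonzero. ∎

Put $Z_t=\{v:\varphi_{i;t}(v)=0\text{ for all }i\}$.

**Lemma 3.2.**

*(a) $Z_t$ contains $C_t$ and is closed under decreasing coordinates. On $Z_t$ we have $\eta_t(v)_j=d_j\langle v,c_{j;t}\rangle$.*

*(b) If a segment lies in a cone of $\mathcal F_B$ and has an interior point in $Z_t$, then it lies in $Z_t$.*

*(c) If a generic segment from $\operatorname{int}C_t$ to a point $v\in Z_t$ crosses a wall with exponent $\nu$, then $\langle v,\nu\rangle\le0$.*

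*Proof.* Let $v$ lie on no wall, and put $\Sigma=\{\nu\ge0:\langle v,\nu\rangle\le0\}$. A generic segment from $v$ to $\operatorname{int}C^+$ crosses only walls with exponent in $\Sigma$. By (F5),
$$v\in Z_t\iff\mathfrak p_{C_t\to C^+}\in G_\Sigma\iff\mathfrak p_{C_t\to v}\in G_\Sigma .$$
With Lemma 3.1(b), this gives (c). It also gives $\operatorname{int}C_t\subseteq Z_t$. Then (a) follows from continuity, monotonicity and (1).

By (2), (F1) and induction on $t$, each $\varphi_{i;t}$ is linear on each cone of $\mathcal F_B$. A nonnegative affine function on a segment that vanishes at an interior point is zero. This gives (b). ∎

In particular, $C_t=\{v:\langle v,c_{i;t}\rangle\ge0\text{ for all }i\}$. Each $c_{i;t}$ is normal to a wall, so it lies in $\pm N^+$.

A *$J$-sequence* is a sequence of indices in $J$. For such a sequence $t$ and for $j\notin J$, we have $\eta_t(v+sf_j)=\eta_t(v)+sf_j$. Moreover $\pi C_t$ is the chamber of $B_J$ indexed by $t$. Part (a) of the next lemma is essentially due to Muller [M] and Cao and Li [CL].

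**Lemma 3.3.**

*(a) $\pi\Delta(B)\subseteq\Delta(B_J)$.*

*(b) Let $K_J$ be the closed convex cone defined by $\langle v,c_{j;t}\rangle\ge0$ for all $j\notin J$ and all $J$-sequences $t$. Then $K_J\cap\pi^{-1}(\pi C_t)=C_t$ for every $J$-sequence $t$.*

*Proof.* (a) By (F4), the connected open set $\pi(\operatorname{int}C_t)$ meets no wall of $\mathfrak D(B_J)$. So if it meets a chamber of $B_J$, it lies in that chamber.

Suppose inductively that $\pi C_t$ lies in a chamber $C'$. The facet $C_t\cap C_{tk}$ projects onto a cone of codimension at most one in $C'$. This cone contains an interior point of $\Delta(B_J)$. Hence $\pi C_{tk}$ also lies in a chamber.

(b) For $i\in J$, the vectors $c_{i;t}$ are supported on $J$, and their inequalities define $\pi C_t$. So it suffices to show that $C_s\subseteq K_J$ for every $J$-sequence $s$.

Let $\Sigma$ consist of the nonnegative vectors supported on $J$. Walking through chambers indexed by $J$-sequences shows that $\mathfrak p_{C_s\to C_t}\in G_\Sigma$. Suppose that $\langle\cdot,c_{j;t}\rangle$ is negative somewhere on $C_s$, with $j\notin J$. Then some generic segment from $\operatorname{int}C_s$ to $\operatorname{int}C_t$ enters $C_t$ through its facet in $c_{j;t}^\perp$. The $j$-th entry of $c_{j;t}$ is nonzero, because $g_{j;t}=f_j$. This contradicts Lemma 3.1(b). ∎

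## 4. Matrices that are not tame

**Proposition 4.1.** *If $B$ is not tame, then conditions 2 and 3 of Theorem A fail.*

*Proof.* After mutating and relabelling, assume $b_{12}b_{21}<-4$, and put $J=\{1,2\}$. The set $\Delta(B_J)$ contains three quadrants. The complement of its closure is a nonempty open convex cone $\Omega$. The walls of $\mathfrak D(B_J)$ are dense in $\Omega$ by Gräfnitz and Luo [GL]; the skew-symmetric case is in [DM]. By (F4), condition 3 fails.

Let $\tau$ be the cone spanned by $f_3,\dots,f_n$, and put $w=f_3+\dots+f_n$. The convex cone $K_J$ contains $\tau$ and projects onto $\mathbb R^2$. A linear form that is nonnegative on $K_J$ and zero at $w$ factors through $\pi$, so it is zero. Thus $w\in\operatorname{int}K_J$.

Identify $\mathbb R^2$ with the span of $f_1,f_2$. Choose short nonzero vectors $u_\pm$ on the two boundary rays of $\Omega$, and put $p_\pm=w+u_\pm$. By Lemma 3.3(b), each $p_\pm$ is a limit of points in chambers that contain $w$.

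We claim that $h(p_+)h(p_-)\ge0$ for every function $h=\eta_t(\cdot)_k$. If $h(w)\ne0$, this follows from sign-coherence on those chambers. So assume $h(w)=0$. Then the $(n-2)$-dimensional space $A=\operatorname{span}\eta_t(\tau)$ lies in $e_k^\perp$.

There is a positively homogeneous homeomorphism $\theta:\mathbb R^2\to V/A$ with
$$\eta_t(w+x)\equiv\theta(\pi x)\pmod A\qquad\text{for small }x.$$
Indeed, each successive mutation is either linear near the current image of $w$, or occurs at a coordinate that vanishes on the current image of $\tau$. In the second case it commutes with translations along that image. In both cases it induces a homeomorphism of the quotient planes.

Let $\rho\subset\Omega$ be a wall. Then $\eta_t(\pi^{-1}\rho)$ is covered by countably many walls. So the preimage in $V$ of the line $\mathbb R\theta(\rho)$ is $\nu^\perp$ for some $\nu\in N^+$. Hence $\theta(\rho)$ misses the images of $\pm\operatorname{int}C^+$ in $V/A$. Such rays are dense in the open set $\theta(\Omega)$, which therefore misses the images of $\pm C^+$.

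These two images cover the line $e_k^\perp/A$. So the $k$-th coordinate of $\theta$ has constant sign on $\Omega$, and $h(w+\varepsilon u_+)\,h(w+\varepsilon u_-)\ge0$ for small $\varepsilon>0$. Finally, $h$ is affine on $[w,p_\pm]$, because these segments are limits of segments in chambers. The claim follows.

By (F1), the segment $[p_-,p_+]$ lies in a cone of $\mathcal F_B$. Its interior crosses the walls $\pi^{-1}\rho$ transversally. By (F3), it lies in no cone of $\operatorname{ScatFan}(B)$. ∎

## 5. From density to equality of the fans

Call $B$ **half-dense** if it is mutation-finite and, for each $t$, there is a primitive integral linear form $L_t$ with strictly positive coefficients such that
$$\overline{\Delta(B_t)}=\overline{\Delta(-B_t)}=\{L_t\ge0\}.$$
Write $L=L_\emptyset$. We will prove Theorem B in the following form: the exceptions listed there are half-dense, and all other connected tame matrices are dense.

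**Lemma 5.1.** *If $B$ is half-dense and $L(p)<0<L(q)$, then no cone of $\mathcal F_B$ contains both $p$ and $q$.*

*Proof.* The two linear pieces of a mutation map are unimodular and match up the half-spaces. Hence $L_t\circ\eta_t=L$. There are finitely many forms $L_t$, so the numbers $L(g_{i;t})=L_t(f_i)$ are bounded.

Write $q=\lim m_j$ with $m_j=\sum_ia_{ij}g_{i;t_j}$ and $a_{ij}\ge0$. Since $L(m_j)\to L(q)>0$, there is $a>0$ such that for each large $j$ some $a_{ij}$ is at least $a$. Sign-coherence gives
$$|m_j|=\sum_ia_{ij}\,|g_{i;t_j}|.\tag{3}$$
So the corresponding vectors $g_{i;t_j}$ are bounded. Passing to a subsequence, we may assume that they are all equal. Changing the initial seed, we may assume that they equal $f_k$.

Now $f_k$ and $m_j-af_k$ lie in one chamber. Put $J=I\setminus\{k\}$. By (F1), $\eta_t(m_j)_k\ge a$ for every $J$-sequence $t$. Hence $\eta_t(q)_k\ge a$ for every such $t$.

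By Lemma 3.3(a), $B_J$ is dense. So we can choose $m\ge p$ with $L(m)<0$ and $\pi m\in\pi C_t$ for some $J$-sequence $t$. Since $m\notin\Delta$, we have $\eta_t(m)_k<0$. For large $s$ we have $m+sf_k\in C_t$, so $m$ and $p$ lie in $Z_t$. Also $c_{k;t}\in N^+$, because its $k$-th entry is positive. By Lemma 3.2(a),
$$\eta_t(p)_k=d_k\langle p,c_{k;t}\rangle\le d_k\langle m,c_{k;t}\rangle=\eta_t(m)_k<0 .$$
Thus $\eta_t\{p,q\}$ is not sign-coherent. ∎

**Proposition 5.2.** *Suppose each connected block of $B$ is dense or half-dense. Let $[p,q]$ lie in a cone of $\mathcal F_B$. Then every wall meeting the open segment $(p,q)$ lies in a hyperplane containing $[p,q]$.*

*Proof.* By (F1) and (F4) we may assume that $B$ is connected. Suppose that $r\in(p,q)$ lies on a wall whose exponent $\nu$ satisfies $\langle q-p,\nu\rangle\ne0$. For this $r$, choose such a wall of least degree. After swapping $p$ and $q$ if necessary,
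$$\langle p,\nu\rangle<0<\langle q,\nu\rangle .$$

*Step 1: walls with exponent $\nu$ cover a neighbourhood of $r$ in $\nu^\perp$.* Work modulo terms of degree greater than $\deg\nu$, so that finitely many walls remain. Let $U$ be a ball around $r$ that meets only those remaining walls which contain $r$.

Given two general points of $U\cap\nu^\perp$, take a generic loop in $U$ that crosses $\nu^\perp$ exactly at these points. Its path-ordered product is the identity. Apply Lemma 3.1(a) with $\Sigma=\{\lambda\ge0:\langle q-p,\lambda\rangle=0\}$. It shows that the total multiplicity of the walls with exponent $\nu$ is the same at both points. This multiplicity is positive somewhere, hence everywhere on $U\cap\nu^\perp$.

*Step 2: if $p_1\in(p,r)$, then $p_1+C^+\not\subseteq\overline\Delta$.* Suppose otherwise. Then we can choose $m\ge p_1$ close to $p_1$ and $v\le q$ close to $q$, such that $m\in\operatorname{int}C_t$ for some $t$ and the segment $[m,v]$ is generic.

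Lemma 3.2(a) gives $p_1\in Z_t$. Part (b) then gives $q\in Z_t$, and so $v\in Z_t$. By Step 1, $[m,v]$ crosses a wall with exponent $\nu$. Since $\langle v,\nu\rangle>0$, this contradicts Lemma 3.2(c).

*Step 3.* If $B$ is dense, Step 2 is already a contradiction. If $B$ is half-dense, it gives $L(p_1)<0$. Applying Step 2 to $-B$ and $[-q,-p]$ gives $L(q_1)>0$ for $q_1\in(r,q)$. This contradicts Lemma 5.1. ∎

**Proof of Theorem A, given Theorem B.** By Proposition 4.1, it remains to treat tame $B$. For each block $B'$, the interiors of the chambers of $B'$ and of the negatives of the chambers of $-B'$ form a dense open set without walls. This gives condition 3.

Let $K$ be a cone of $\mathcal F_B$, and let $p,q$ lie in its relative interior. The segment $[p,q]$ can be prolonged inside $K$. So by Proposition 5.2, the hyperplane of every wall that meets $[p,q]$ contains $[p,q]$.

Fix a degree $d$ and discard the walls of larger degree. A thin neighbourhood of $[p,q]$ meets only walls whose hyperplanes contain $[p,q]$. Take a short path crossing one such hyperplane at a general point near $p$, and slide it parallel to the segment. Its endpoints cross no wall, so its path-ordered product does not change. Multiplicities are positive and walls are closed. Hence the walls of degree at most $d$ in this hyperplane cover either all of $[p,q]$ or none of it.

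As $d$ was arbitrary, $p$ and $q$ are $\mathfrak D$-equivalent. Thus $K$ lies in a cone of $\operatorname{ScatFan}(B)$. By (F3) the two fans refine each other, so they are equal. ∎

## 6. The types $X_7$ and $X_6$

We draw $b_{kj}$ arrows $k\to j$ when $b_{kj}>0$. Then $\eta_k$ acts as follows. If $v_k>0$, add $v_k$ at the head of each arrow leaving $k$. If $v_k<0$, add $v_k$ at the tail of each arrow entering $k$. Then negate $v_k$.

The class $X_7$ consists of two quivers [DO], with $i,j\in\{1,2,3\}$:
$$Q:\quad c\to a_i\rightrightarrows b_i\to c;\qquad\qquad Q'=\mu_cQ:\quad a_i\to c\to b_i,\quad a_i\to b_i,\quad b_i\to a_j\ \ (j\ne i).$$
Mutation at the centre $c$ exchanges the two shapes, and all other mutations preserve the shape. We name coordinates after vertices. Put
$$L=2c+\sum_i(a_i+b_i)\ \text{ on }Q,\qquad L=c+\sum_i(a_i+b_i)\ \text{ on }Q'.$$
The rule above shows that every mutation preserves $L$. Hence $\overline\Delta\subseteq\{L\ge0\}$.

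**Theorem 6.1.** *For $Q$ we have $\overline\Delta=\{L\ge0\}$.*

Write $v\sim v'$ if $v'$ arises from $v$ by a mutation sequence leading from $Q$ to an isomorphic quiver, followed by relabelling. This relation preserves $L$, integrality and membership in $\overline\Delta$. We describe a point by $c$ and its three *pairs* $(a_i,b_i)$. Define
$$\ell(a,b)=\max(|a+b|,\,b-a),\qquad \ell_i=\ell(a_i,b_i),\qquad S=\ell_1+\ell_2+\ell_3 .$$
Note that $\ell(a,b)\le|a|+|b|$, with equality if $b\ge0$. The proof is a descent on $S$ using two operations.

### Twists

Mutating at $a_i$ and swapping the labels $a_i,b_i$ gives
$$T_i:\ (a_i,b_i,c)\mapsto(b_i+2[a_i]_+,\ -a_i,\ c-[-a_i]_+).$$
This fixes the other pairs and preserves $\ell_i$. When $a_i\ge0$, it translates the pair by $(a_i+b_i)(1,-1)$. For $\alpha,\beta\ge0$ it sends
$$(-\alpha,-\beta)\mapsto(-\beta,\alpha)\mapsto(\alpha,\beta),$$
and the last step lowers $c$ by $\beta$. So if $\ell_i>0$, some power of $T_i$ brings the pair to the form $(\alpha,\beta)$ with $\alpha\ge0$ and $\beta>0$.

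If $\ell_i(v)=0$, the pair is $(\sigma,-\sigma)$ with $\sigma\ge0$. Let $v^\circ$ be $v$ with this pair replaced by $(0,0)$. Then
$$v^\circ\in\overline\Delta\ \Longrightarrow\ v\in\overline\Delta.\tag{4}$$
To see this, approximate $v^\circ$ by points of $\Delta$ with $\ell_i>0$. Twist their $i$-th pairs to the form $(\alpha,\beta)$, where $\alpha+\beta=\ell_i$ is small. Further twists translate the pair in steps of $(\ell_i,-\ell_i)$, so they bring it close to $(\sigma,-\sigma)$. The coordinate $c$ is determined by $L$ and the pairs, so the resulting points tend to $v$. This imitates the Dehn twist argument of [Y1].

### The exchange

Mutate at $c$, then $a_1$, then $b_1$. After the second mutation the arrows are, for $j=2,3$,
$$a_j\to c,\quad c\to a_1,\quad c\to b_1,\quad a_1\to b_j,\quad a_j\to b_j,\quad b_j\to b_1,$$
$$b_1\to a_1,\quad b_1\to a_j,\quad b_2\to a_3,\quad b_3\to a_2 .$$
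The third mutation yields a copy of $Q$ with centre $b_1$ and double arrows $c\rightrightarrows a_1$, $b_2\rightrightarrows a_3$ and $b_3\rightrightarrows a_2$.

Suppose $a_1,b_1\ge0$. The values at which we mutate are then $c$, $\ a_1+[c]_+$ and $c+\ell_1$. The new pairs are
$$(a',\ \ell_1-a'),\qquad(b_2-y,\ a_3+x),\qquad(b_3-y,\ a_2+x),\tag{5}$$
where
$$a'=a_1+[-c]_+-[-c-\ell_1]_+,\qquad x=[c]_++[c+\ell_1]_+,\qquad y=[-c]_++[-c-\ell_1]_+ .$$
Since $a'\ge0$, the value $\ell_1$ is unchanged. Also
$$x-y=2c+\ell_1,\qquad x+y=\max(|2c+\ell_1|,\ \ell_1).\tag{6}$$

### Proof of Theorem 6.1

Suppose the open cone $\{L>0\}\setminus\overline\Delta$ is nonempty. Choose an integer point $v$ in it with $S$ minimal and, subject to that, with as few vanishing $\ell_i$ as possible.

By twisting and (4), we may assume that each pair $(\alpha_i,\beta_i)$ either is $(0,0)$ or has $\alpha_i\ge0$ and $\beta_i>0$. Relabel so that $\ell_1\le\ell_2\le\ell_3$. Since $v\notin C^+$, we have $c=-h$ with $h>0$. Primes will denote values after a move.

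**Case 1: $\ell_1\ge h$.** Put $u_i=h-\beta_i$, so that $u_i<h$ and $u_i\le\alpha_i$. Let $E=\{i:u_i>0\}$. Mutate at $c$, and then at each $b_i$ with $i\in E$. The values become
$$a_i=\alpha_i-[u_i]_+\ge0,\qquad b_i=|u_i|,\qquad c=h-\sum_{i\in E}u_i .$$
As $v\notin\Delta$, the last value is negative, so $|E|\ge2$.

There are now $|E\setminus\{j\}|-1\ge0$ arrows $c\to a_j$. The only arrows into $c$ come from the $b_i$ with $i\in E$. Mutate at $c$ again. This makes $c$ positive and replaces $b_i$, for $i\in E$, by $h-\sum_{j\in E\setminus\{i\}}u_j$.

If $|E|=2$, all values are now nonnegative, a contradiction. If $|E|=3$, we have reached a copy of $Q$ with double arrows $b_i\rightrightarrows a_i$. Its pairs are $(h-u_j-u_k,\ \ell_i-h)$, where $\{i,j,k\}=\{1,2,3\}$. Since $0<u_j+u_k<2h$, every $\ell_i$ has decreased, a contradiction.

**Case 2: $\ell_1<h$.** Put
$$\alpha=\alpha_2+\alpha_3,\qquad\beta=\beta_2+\beta_3,\qquad\kappa=2h-\ell_1>\ell_1 .$$
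Then $L=\alpha+\beta-\kappa>0$, so $\ell_3>0$ and $\beta_3>0$. Also $\ell_2+\ell_3=\alpha+\beta$.

*(i) $\kappa<\beta$.* Apply the exchange. Here $x=0$ and $y=\kappa$, so
$$\ell_2'=|\beta_2-\kappa|+\alpha_3,\qquad \ell_3'=|\beta_3-\kappa|+\alpha_2 .$$
Their sum is $\alpha+\max(|\beta-2\kappa|,|\beta_2-\beta_3|)\le\alpha+\beta$. If $\ell_2>0$, the inequality is strict. If $\ell_2=0$, both $\ell_2'$ and $\ell_3'$ are positive. Either way, minimality is contradicted.

*(ii) $\kappa=\beta+e$ with $e>0$.* Then $e<\alpha$, because $L>0$. Apply $T_2^{-1}T_3^{-1}$, which gives pairs $(-\beta_j,\alpha_j)$ for $j=2,3$ and $c=\beta-h$. Then apply the exchange. By (6), $x-y=\beta-e$ and $x+y<\beta+e$. For $\{j,k\}=\{2,3\}$, formula (5) gives
$$\ell_j'=\max\bigl(|\ell_j-e|,\ x+y-\alpha_j-\beta_k\bigr)\le\beta_j+|\alpha_j-e|,$$
and the second entry of the maximum is strictly below this bound. Hence
$$\ell_2'+\ell_3'\le\beta+|\alpha_2-e|+|\alpha_3-e|\le\alpha+\beta .$$

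Suppose $\ell_2>0$. Equality in the first inequality forces $\alpha_2,\alpha_3\ge e$, and then the second is strict. So $S$ decreases. If instead $\ell_2=0$, then $\ell_2'\ge e>0$ and $\ell_3'\ge\ell_3-e>0$. Again minimality is contradicted.

*(iii) $\kappa=\beta$ and $\ell_2>0$.* Apply $T_3^{-1}$ and then the exchange. Now $x-y=\beta_3-\beta_2$ and $x+y<\beta$. The last two pairs become $(\beta_2-y,\ x-\beta_3)$ and $(\alpha_3-y,\ \alpha_2+x)$. So $\ell_2'=0$ and $\ell_3'\le\alpha+x+y<\alpha+\beta$, a contradiction.

*(iv) $\kappa=\beta$ and $\ell_1=\ell_2=0$.* Let $w(h,\varepsilon)$ be the point with $c=-h$ and pairs $(0,0),(0,0),(\alpha,2h+\varepsilon)$. Then $v=w(h,0)$.

Let $0<\varepsilon\le h$, and apply in turn the exchange, twists, the exchange and a twist. The first pair stays $(0,0)$. The other two become successively
$$(-2h,\alpha),(\varepsilon,0);\qquad(\alpha,2h),(0,\varepsilon);\qquad(0,0),(\varepsilon-2h,\alpha);\qquad(0,0),(\alpha,2h-\varepsilon).$$
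Invariance of $L$ gives $c=-h$ after the second step and $c=\varepsilon-h$ after the last. Thus $w(h,\varepsilon)\sim w(h-\varepsilon,\varepsilon)$.

It follows that $w(h,h/m)\sim w(0,h/m)\in C^+$ for every integer $m\ge1$. Letting $m\to\infty$ gives $v\in\overline\Delta$, the final contradiction. ∎

Reversing all arrows of $Q$ or $Q'$ merely swaps each $a_i$ with $b_i$. So $X_7$ is half-dense. The quiver $X_6$ is $Q$ with the vertex $a_3$ deleted, and forgetting that coordinate maps $\{L\ge0\}$ onto $\mathbb R^6$. Lemma 3.3(a) now gives:

**Corollary 6.2.** *Type $X_6$ is dense.*

## 7. The elliptic types

Here we show that the boundary of $\overline\Delta$ is too small to separate $V$.

**Lemma 7.1.** *Suppose that:*

*(i) every principal submatrix of size $n-1$ of every $B_t$ is dense;*

*(ii) there are finitely many subspaces $P_s\subset V$ of dimension at most $n-2$, and a constant $R$, such that for each $t$ all the $g_{i;t}$ lie within distance $R$ of a single $P_s$.*

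*Then $B$ is dense.*

*Proof.* For a g-vector $g$, let $S_g$ be the closure of the union of the chambers having $g$ as a generator. Write $v\in\overline\Delta$ as a limit of points $m_j=\sum_ia_{ij}g_{i;t_j}$ in chambers. If some $g$ occurs for infinitely many $j$, then $v\in S_g$. Otherwise $\min_i|g_{i;t_j}|\to\infty$. Then $\sum_ia_{ij}\to0$ by (3), and $v\in\bigcup P_s$ by (ii). Therefore
$$\partial\overline\Delta\subseteq\bigcup_sP_s\ \cup\ \bigcup_g\bigl(S_g\cap\partial\overline\Delta\bigr).$$

Fix $g$, and change the initial seed so that $g=f_k$. Put $J=I\setminus\{k\}$. By (i), any chamber $C$ containing $f_k$ has an interior point lying over $\operatorname{int}\pi C_t$ for some $J$-sequence $t$. Adding a large multiple of $f_k$ shows that $C=C_t$. Thus $S_g\subseteq K_J$.

The cone $\pi K_J$ is convex and dense, so it equals $\mathbb R^J$. Also $K_J$ contains $f_k$ and lies in $\{v_k\ge0\}$. So $K_J$ is the epigraph of a finite convex, hence continuous, function on $\mathbb R^J$. By Lemma 3.3(b) and (i), $K_J\subseteq\overline\Delta$.

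A point of the graph over $\operatorname{int}\pi C_t$ lies in the relative interior of a facet of $C_t$, so it is interior to $\Delta$. Therefore $S_g\cap\partial\overline\Delta$ is homeomorphic to a nowhere dense subset of $\mathbb R^{n-1}$. Its topological dimension is at most $n-2$.

By the countable closed sum theorem, $\dim\partial\overline\Delta\le n-2$. But a nonempty open subset of $\mathbb R^n$ that is not dense has boundary of dimension $n-1$. (For these facts see [HW, Chapters III and IV].) Hence $V\setminus\overline\Delta$ is empty. ∎

**Lemma 7.2.** *Quivers of types $D_4^{(1,1)},E_6^{(1,1)},E_7^{(1,1)},E_8^{(1,1)}$ satisfy condition (ii) with $\dim P_s\le2$.*

*Proof.* Let $\mathcal H$ be the hereditary category of coherent sheaves on a complex weighted projective line of weight type $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$, respectively. Let $\mathcal C=D^b(\mathcal H)/F$ be its cluster category, where $F=\tau^{-1}[1]$. We use the following standard facts.

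- The indecomposables of $\mathcal C$ are those of $\mathcal H$, and cluster-tilting objects are tilting sheaves. Their mutation realizes the given mutation class [BKL, BG], which is closed under reversing arrows. The g-vectors are the indices of their summands with respect to an initial object $T$ [DK].
- For indecomposables $X,Y$ with slopes $\mu X<\mu Y$, both $\operatorname{Hom}_{\mathcal H}(Y,X)$ and $\operatorname{Ext}^1_{\mathcal H}(X,Y)$ vanish. There are finitely many exceptional sheaves of each slope [LM].
- We have $K_0(\mathcal H)_{\mathbb R}=\mathsf R\oplus\mathsf E$, orthogonally on both sides for the Euler form $\chi$. Here $\mathsf R$ is the two-dimensional radical of $\chi(x,x)$, and $\mathsf E=\ker\operatorname{rk}\cap\ker\deg$. On $\mathsf E$, the form $\chi(x,x)$ is positive definite. On $\mathsf R$, the form $\chi(x,y)$ is a nonzero multiple of $\operatorname{rk}x\deg y-\deg x\operatorname{rk}y$ [LM].

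An exceptional sheaf has $\chi(X,X)=1$. So the $\mathsf E$-components of the classes of exceptional sheaves are bounded.

*The index is piecewise linear in the class.* The index of an indecomposable $X$ is $[T^0]-[T^1]$, for a minimal triangle $T^1\to T^0\to X\to T^1[1]$ with $T^0,T^1\in\operatorname{add}T$. Let $T_k\to U$ and $U'\to T_k$ be the maps in the exchange triangles of the summand $T_k$. The multiplicities of $T_k$ in $T^0$ and $T^1$ are the dimensions of the cokernels of
$$\operatorname{Hom}_{\mathcal C}(U,X)\to\operatorname{Hom}_{\mathcal C}(T_k,X),\qquad\operatorname{Hom}_{\mathcal C}(X,U'[1])\to\operatorname{Hom}_{\mathcal C}(X,T_k[1]).$$

The connecting morphism of an exchange triangle spans a one-dimensional space, so the triangle lifts to $D^b(\mathcal H)$. Apply $\operatorname{Hom}(-,X)$ or $\operatorname{Hom}(X,-)$ to the $F$-translates of the lifted triangles. Only a fixed finite set of terms in the resulting long exact sequences can be nonzero. So each cokernel dimension is a fixed integer combination of dimensions of $\operatorname{Hom}_{\mathcal H}$ and $\operatorname{Ext}^1_{\mathcal H}$ between $X$ and finitely many fixed indecomposable sheaves.

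Let $\Lambda$ consist of the slopes of those sheaves together with $\infty$. When $\mu X$ lies in a given component $s$ of $\mathbb R\setminus\Lambda$, each of these dimensions is either identically $0$ or identically $\pm\chi$. So the index of $X$ is $\Phi_s([X])$ for a linear map $\Phi_s$. Put $P_s=\Phi_s(\mathsf R)$.

*One component suffices for each cluster.* Let $X,Y$ be summands of a tilting sheaf with $\mu X<\lambda<\mu Y<\infty$ for some $\lambda\in\Lambda$. Then $\chi(Y,X)=0$. Since the $\mathsf E$-components are bounded,
$$\operatorname{rk}X\cdot\operatorname{rk}Y\cdot(\mu Y-\mu X)\le M$$
for a constant $M$. If $b$ is the denominator of $\lambda$, then $\operatorname{rk}Y\,(\mu Y-\lambda)\ge1/b$ and $\operatorname{rk}X\,(\lambda-\mu X)\ge1/b$. So both ranks are at most $bM$, and both slopes are within $M$ of $\lambda$.

Hence only finitely many exceptional sheaves occur in such a pair or have slope in $\Lambda$. Their indices are bounded. All other summands of a given tilting sheaf have slopes in a single component $s$, so their indices lie within bounded distance of $P_s$. ∎

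**Proof of Theorem B.** We use induction on $n$. By the classification of Felikson, Shapiro and Tumarkin [FST1, FST2, FST3], a connected tame matrix belongs to one of four families.

*Finite and affine types.* These are dense; see [RSp, Y2].

*Surfaces and weighted orbifolds.* By [Y3, Theorem 1.1] these are dense, unless the orbifold is closed with exactly one puncture. In that case, for every triangulation, the closure of the fan is $\{\sum\delta_iv_i\ge0\}$. Here $\delta_i=\frac12$ for pending arcs of weight $\frac12$, and $\delta_i=1$ otherwise. This does not depend on the orientation, so $B$ is half-dense.

*Types $X_6$ and $X_7$.* These were treated in Section 6.

*The elliptic types $E_6^{(1,1)},E_7^{(1,1)},E_8^{(1,1)},G_2^{(*,+)},G_2^{(*,*)},F_4^{(*,+)},F_4^{(*,*)}$.* Two matrices with the same diagram are conjugate by a positive diagonal matrix, and this intertwines their mutation maps. So it suffices to verify the hypotheses of Lemma 7.1 for one matrix of each type.

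Each type has a seed with a reddening sequence [GK, Theorem 4.14], which means that $-C^+$ is a chamber. This property is mutation invariant [M]: the chamber $\eta_k(-C^+)$ has the facet $-C^+\cap e_k^\perp$, and its neighbour across that facet is $-C^+$. By Lemma 3.3(a), for every block of a proper principal submatrix of any $B_t$, the set $\Delta$ contains the negative orthant. Such a block is tame and is not half-dense. By induction it is dense. This gives (i).

For the three skew-symmetric types, (ii) is Lemma 7.2. Each of the other four has a matrix that unfolds to a quiver of one of the types in Lemma 7.2; see [FST2, §6] and [GK]. This means that the quiver has vertex set $\bigsqcup_i E_i$, and each $E_i\times E_j$ block of its matrix has entries of one weak sign and column sums $b_{ij}$. These properties persist when each mutation at $k$ is replaced by the mutations at all vertices of $E_k$.

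Define an injective linear map $\iota$ by $(\iota v)_{i'}=v_i$ for $i'\in E_i$. By the properties just listed, it intertwines the mutation maps. So $\iota g_{i;t}$ is the sum of the g-vectors indexed by $E_i$ in the corresponding unfolded cluster. For each $t$, these sums lie within bounded distance of a single $P_s$. The $g_{i;t}$ therefore lie within bounded distance of $\iota^{-1}P_s$, which has dimension at most $2\le n-2$. This gives (ii), and Lemma 7.1 shows that $B$ is dense. ∎

This completes the proofs of Theorems A and B.
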